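\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\eps{\varepsilon}

\newtheorem{Theo}{Theorem}
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem{Prop}[Theo]{Proposition}
\theoremstyle{definition}
\newtheorem{Rmk}[Theo]{Remark}

\begin{document}
\title{A summation identity for the last merger in $\Lambda$-coalescents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kersting, Schweinsberg and Wakolbinger showed that the size of the last merger in a $\Lambda$-coalescent has a limit law, as the initial number of blocks grows, if $\Lambda$ satisfies a logarithmic moment condition and a nonlattice condition. We give a short elementary proof, based on an exact identity that comes from sampling consistency. Without dust, convergence follows from a telescoping sum, together with a rate. With dust, the identity and a maximum principle give both their convergence theorem and their divergence theorem. We also confirm their conjecture that convergence fails in the lattice case.
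\end{abstract}

\section{Introduction and main results}

Let $\Lambda$ be a nonzero finite measure on $[0,1]$. The $\Lambda$-coalescent of Pitman \cite{pit99} and Sagitov \cite{sagitov} is the Markov chain $(\Pi_n(t), t\ge 0)$ on the partitions of $\{1,\dots,n\}$ which starts from singletons, and in which any $k\ge 2$ given blocks out of $b$ unite at rate
\[
\lambda_{b,k}=\int_{[0,1]} p^{k-2}(1-p)^{b-k}\,\Lambda(dp).
\]
We shall use two basic properties from \cite{pit99}. The process is {\em exchangeable}: its law is invariant under permutations of $\{1,\dots,n\}$. It is also {\em consistent}: its restriction to $\{1,\dots,n-1\}$ is distributed as $\Pi_{n-1}$.

Write $N_n(t)$ for the number of blocks at time $t$. This process jumps from $b$ to $j<b$ at rate $\rho_{bj}$ and leaves $b$ at rate $\rho_b$, where
\[
\rho_{bj}:=\binom{b}{j-1}\lambda_{b,b-j+1},\qquad \rho_b:=\sum_{j=1}^{b-1}\rho_{bj}.
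\]
For $n\ge2$ it reaches $1$ at a finite time $T_n$, and $L_n:=N_n(T_n-)$ is the size of the last merger. The behaviour of $L_n$ for large $n$ depends on the moment condition
\begin{equation}\label{log}
\int_{[0,1]}|\log(1-p)|\,\Lambda(dp)<\infty,
\end{equation}
which rules out an atom at $1$, and on the {\em dust} condition
\begin{equation}\label{dust}
\int_{[0,1]}p^{-1}\,\Lambda(dp)<\infty,
\end{equation}
which rules out an atom at $0$. For $d>0$ put $A_d:=\{1-e^{-zd}: z=1,2,\dots\}$. The measure $\Lambda$ is {\em log-nonlattice} if $\Lambda(A_d)<\Lambda((0,1])$ for every $d>0$.

The limit law of $L_n$ was found by Goldschmidt and Martin \cite{gm05} for the Bolthausen--Sznitman coalescent. Abraham and Delmas \cite{ad13,ad15} treated the Beta$(2-\alpha,\alpha)$-coalescents with $\alpha\le 1/2$, and H\'enard \cite{henard} and M\"ohle \cite{mohle} the whole range $0<\alpha<2$. For general $\Lambda$, Kersting, Schweinsberg and Wakolbinger \cite{ksw} proved the following three theorems; see also the survey \cite{kw}. The second is their central result.

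\begin{Theo}\label{tight}
If \eqref{log} holds, then $(L_n)$ is tight.
\end{Theo}

\begin{Theo}\label{conv}
If $\Lambda$ is log-nonlattice and satisfies \eqref{log}, then $L_n$ converges in distribution to a finite random variable.
\end{Theo}

\begin{Theo}\label{div}
If \eqref{dust} holds and \eqref{log} fails, then $L_n\to\infty$ in probability.
\end{Theo}

The proof of Theorem \ref{conv} in \cite{ksw}, the only earlier one we know, combines a uniform overshoot bound, a pathwise approximation of $\log N_n$ by an SDE driven by a subordinator, the renewal theorem, and a coupling over many scales. For Theorem \ref{div}, an infinite-mean renewal theorem for that SDE is developed as well. The further results of \cite{ksw}, on invariant measures and time reversal, take the behaviour of $L_n$ as their hypothesis, and we do not revisit them.

Here we prove all three theorems without these tools. The key is the identity
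\begin{equation}\label{identity}
\sum_{j=2}^n\frac{\rho_{n1}+\dots+\rho_{n,j-1}}{j-1}\,P(L_j=i)
=\frac{\lambda_{i,i}}{i}+\sum_{b=2}^n\frac{\rho_b}{b(b-1)}\,P(L_b=i),\qquad 2\le i\le n,
\end{equation}
which holds for every $\Lambda$. Beyond exchangeability and consistency, we need only textbook facts such as the weak law of large numbers and the Arzel\`a--Ascoli theorem.

Several ingredients have antecedents. The exchangeability argument in Lemma \ref{lip} is a version of the last step of the coupling in \cite{ksw}. In the case of dust we follow the proof of the renewal theorem by Erd\H{o}s, Feller and Pollard \cite{efp} and Feller \cite[Chapter XI]{feller}, with \eqref{identity} in the role of the summed renewal equation. The relation \eqref{wrec} behind \eqref{identity} can also be read off from H\'enard's duality between $N_n$ and the fixation line \cite{henard}. The measure $\nu^*$ of Section \ref{secid} is the stationary delay measure of renewal theory, which Gnedin and Pitman \cite{gp} use in the same coordinates for random compositions. Finally, Lemma \ref{riemann} is a variant of a bound of Gnedin, Iksanov and Marynych \cite[Lemma 6.1]{gim}; related Riemann sums appear in \cite[Section 2.2]{kw}.

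In \cite{ksw} the need for a nonlattice assumption is illustrated by a point mass, and non-convergence is conjectured for lattice measures in general. Lemma \ref{riemann} yields this with little extra work.

\begin{Theo}\label{lattice}
If $\Lambda$ is concentrated on $A_d$ for some $d>0$, then $L_n$ does not converge in distribution to a finite random variable.
\end{Theo}

Section \ref{sectight} deals with tightness, and Section \ref{secid} establishes \eqref{identity}. The proof of Theorem \ref{conv} is completed in Section \ref{secconv}. Theorems \ref{div} and \ref{lattice} follow in Sections \ref{secdiv} and \ref{seclattice}.

\section{Proof of Theorem \ref{tight}}\label{sectight}

For $b\ge2$, let $G_n(b)$ be the expected time that $N_n$ spends at $b$. The expected number of jumps from $b$ to $j$ is $G_n(b)\rho_{bj}$. In particular,
\begin{equation}\label{green}
P(L_n=b)=G_n(b)\lambda_{b,b}.
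\end{equation}

\begin{Lemma}\label{riemann}
If $r_2\ge r_3\ge\dots\ge0$ and $\sum_b r_b/b<\infty$, then
\[
\lim_{k\to\infty}\ \sup_n\ \sum_{b\ge k}G_n(b)\,r_b=0.
\]
\end{Lemma}

\begin{proof}
Among $b$ blocks, the first is united with each of the others at rate $\lambda_{2,2}>0$. A merger lowers the block count by at least the number of blocks it unites with the first. Hence
\[
\sum_{j<b}(b-j)\rho_{bj}\ge(b-1)\lambda_{2,2}.
\]
Fix $k\ge2$. Put $g_b=r_b/(b-1)$ for $b\ge k$, and $g_b=g_k$ for $2\le b<k$. This sequence is nonincreasing, so $(b-j)g_b\le g_{j+1}+\dots+g_b$ for $j<b$. Add these inequalities over all jumps $b\to j$ made by $N_n$ and take expectations. This gives
\[
\lambda_{2,2}\sum_{b\ge k}G_n(b)r_b\le\sum_{b\ge2}G_n(b)g_b\sum_{j<b}(b-j)\rho_{bj}\le\sum_{b\ge2}g_b=r_k+\sum_{b>k}\frac{r_b}{b-1}.
\]
By the assumptions on $(r_b)$, the right-hand side tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tight}]
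The numbers $\lambda_{b,b}=\int p^{b-2}\,\Lambda(dp)$ are nonincreasing. Since $\sum_{b\ge2}p^{b-2}/b\le1+|\log(1-p)|$, condition \eqref{log} gives $\sum_b\lambda_{b,b}/b<\infty$. Now combine \eqref{green} with Lemma \ref{riemann}.
\end{proof}

\section{A summation identity}\label{secid}

In this section $\Lambda$ is arbitrary. Until the end of Section \ref{secdiv} we fix $i\ge2$ and write
\[
h(n):=P(L_n=i),\quad n\ge2,\qquad h(0):=h(1):=0.
\]
We extend $h$ to $[0,\infty)$ by linear interpolation. Conditioning on the first jump of $N_n$ gives
\begin{equation}\label{first}
\rho_nh(n)=\sum_{j=1}^{n-1}\rho_{nj}h(j)+\lambda_{i,i}\mathbf 1_{\{n=i\}},\qquad n\ge2.
\end{equation}

\begin{Lemma}\label{lip}
With $C:=2(i+1)$, we have $|h(x)-h(y)|\le C(1-x/y)$ for $0<x\le y$.
\end{Lemma}

\begin{proof}
Let $n\ge3$, and take $\Pi_{n-1}$ to be the restriction of $\Pi_n$. If $\{n\}$ is not a block of $\Pi_n(T_n-)$, then $L_{n-1}=L_n$. If it is a block and $L_n\ge3$, then $L_{n-1}=L_n-1$. So the events $\{L_n=i\}$ and $\{L_{n-1}=i\}$ can differ only if $\Pi_n(T_n-)$ has at most $i+1$ blocks and $\{n\}$ is one of them. By exchangeability,
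\[
|h(n)-h(n-1)|\le(i+1)/n.
\]
This is also true for $n=1,2$. Thus $|h'(x)|\le(i+1)/x$ between the integers, which proves the claim for $x\ge y/2$. For $x<y/2$ it follows from $0\le h\le1$.
\end{proof}

For $2\le j\le n$ define
\[
w_{nj}:=\frac1{j-1}\sum_{k<j}\rho_{nk},\qquad c_n:=\frac{\rho_n}{n(n-1)},\qquad S_n:=\sum_{j=2}^nw_{nj}h(j),
\]
and let $S_1:=0$. Summing the next formula over $n$ gives \eqref{identity}.

\begin{Prop}\label{key}
For $n\ge2$,
\[
S_n-S_{n-1}=c_nh(n)+\frac{\lambda_{i,i}}{i}\mathbf 1_{\{n=i\}}.
\]
\end{Prop}

\begin{proof}
Let $2\le j<n$, and consider a merger among $n$ singletons. There are two ways in which it can leave $\{1,\dots,n-1\}$ divided into fewer than $j$ blocks. Either it leaves fewer than $j$ blocks in all, or it leaves exactly $j$, and $\{n\}$ is one of the $j-1$ blocks that did not take part. By consistency and exchangeability,
\begin{equation}\label{wrec}
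\sum_{k<j}\rho_{n-1,k}=\sum_{k<j}\rho_{nk}+\frac{j-1}{n}\rho_{nj},
\qquad\text{that is,}\qquad w_{n-1,j}-w_{nj}=\frac{\rho_{nj}}n.
\end{equation}
Since $w_{nn}=\rho_n/(n-1)$ and $h(1)=0$, it follows that for all $n\ge2$
\[
S_n-S_{n-1}=\frac{\rho_n}{n-1}h(n)-\frac1n\sum_{j=1}^{n-1}\rho_{nj}h(j).
\]
It remains to insert \eqref{first}.
\end{proof}

We next express $S_n$ and $c_n$ as integrals. Put $a:=\Lambda(\{0\})$ and
\[
\nu(dp):=p^{-2}\Lambda(dp)\ \text{ on }(0,1],\qquad \nu^*(dx):=\frac{\nu((x,1])}{1-x}\,dx\ \text{ on }(0,1).
\]
Let $X_{n,x}-1$ be binomial with parameters $n$ and $1-x$, and let
\[
q_{nj}(x):=P(X_{n,x}=j)=\binom n{j-1}x^{n-j+1}(1-x)^{j-1}.
\]
In this notation,
\begin{equation}\label{rates}
\rho_{nj}=\int q_{nj}\,d\nu+a\binom n2\mathbf 1_{\{j=n-1\}},\qquad 1\le j<n.
\end{equation}
Also, by Lemma \ref{lip},
\begin{equation}\label{dom}
\sum_{j=1}^nq_{nj}(x)\,|h(j)-h(n)|\le\frac Cn\,E[n+1-X_{n,x}]=Cx.
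\end{equation}

\begin{Lemma}\label{integral}
For $n\ge2$,
\[
S_n=\int\sum_{j=1}^nq_{nj}(x)h(j)\,\nu^*(dx)+\frac{an}2h(n),\qquad
c_n=\int x(1-x)^{n-1}\,\nu^*(dx)+\frac a2.
\]
Moreover, $\sum_{n\ge2}c_n$ is finite if and only if \eqref{dust} holds.
\end{Lemma}

\begin{proof}
For $2\le j\le n$, the binomial tail $Q(x)=\sum_{k<j}q_{nk}(x)$ satisfies $Q(0)=0$ and $Q'(x)=(j-1)q_{nj}(x)/(1-x)$. By Fubini's theorem, $\int Q\,d\nu=(j-1)\int q_{nj}\,d\nu^*$. So \eqref{rates} gives
\[
w_{nj}=\int q_{nj}\,d\nu^*+\frac{an}2\mathbf 1_{\{j=n\}}.
\]
Both formulas follow, because $h(1)=0$ and $c_n=w_{nn}/n$. If $a>0$, then $\sum c_n=\infty$ and \eqref{dust} fails. If $a=0$, then $\sum_{n\ge2}c_n=\int(1-x)\,\nu^*(dx)=\int p\,\nu(dp)$, which is the integral in \eqref{dust}.
\end{proof}

\section{Proof of Theorem \ref{conv}}\label{secconv}

In view of Theorem \ref{tight}, we only have to show that $h(n)$ converges. We begin with coalescents without dust, for which the nonlattice assumption plays no role.

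\begin{Prop}\label{nodust}
If \eqref{log} holds and \eqref{dust} fails, then $h(n)$ converges.
\end{Prop}

\begin{proof}
By \eqref{log},
\[
\kappa:=\int x\,\nu^*(dx)=\int\big(|\log(1-p)|-p\big)\,\nu(dp)<\infty.
\]
Since $\sum_{j=1}^nq_{nj}(x)=1-(1-x)^n=\sum_{b=1}^nx(1-x)^{b-1}$, Lemma \ref{integral} gives
\[
W_n:=\int\sum_{j=1}^nq_{nj}\,d\nu^*+\frac{an}2=\kappa+\frac a2+\sum_{b=2}^nc_b\ \longrightarrow\ \infty.
\]
By the same lemma and \eqref{dom},
\begin{equation}\label{close}
|W_nh(n)-S_n|\le C\kappa.
\end{equation}
For $n>i$, Proposition \ref{key} says that $S_n-S_{n-1}=(W_n-W_{n-1})h(n)$, or equivalently
\[
\frac{S_n}{W_n}-\frac{S_{n-1}}{W_{n-1}}=\big(W_nh(n)-S_n\big)\Big(\frac1{W_{n-1}}-\frac1{W_n}\Big).
\]
By \eqref{close}, these increments are dominated by those of a telescoping series. Hence $S_n/W_n$ has a limit $\pi_i$, and $|S_n/W_n-\pi_i|\le C\kappa/W_n$ for $n\ge i$. Using \eqref{close} once more, we obtain
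\begin{equation}\label{rate}
|h(n)-\pi_i|\le\frac{2C\kappa}{W_n},\qquad n\ge i,
\end{equation}
and the right-hand side tends to $0$.
\end{proof}

Now assume \eqref{dust}, so that $a=0$. By Proposition \ref{key} and Lemma \ref{integral},
\begin{equation}\label{sdef}
S_n\longrightarrow s:=\frac{\lambda_{i,i}}i+\sum_{b\ge2}c_bh(b)<\infty.
\end{equation}
We pass to the logarithmic scale $u=-\log(1-x)$. Let $\sigma$ be the image of $\nu$, a nonzero measure on $(0,\infty]$, and put $\bar\sigma(u):=\sigma((u,\infty])$. The image of $\nu^*$ is then $\bar\sigma(u)\,du$, with total mass
\[
m:=\int_0^\infty\bar\sigma(u)\,du=\int|\log(1-p)|\,\nu(dp)>0.
\]
Given \eqref{dust}, this is finite exactly when \eqref{log} holds. Let $\Sigma$ consist of $0$ and all finite sums of points of $(0,\infty)$ that lie in the support of $\sigma$.

\begin{Lemma}\label{limit}
Assume \eqref{dust}. Let $\beta=\limsup h(n)$, or let $\Lambda(\{1\})=0$ and $\beta=\liminf h(n)$. Then there is a function $H:[0,\infty]\to[0,1]$, Lipschitz with constant $C$ on $[0,\infty)$ and with $H(\infty)=0$, such that
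\begin{enumerate}
\item[\em (i)] $\int_0^\infty H(t+u)\bar\sigma(u)\,du\le s$ for all $t\in[0,\infty)$, with equality if $m<\infty$;
\item[\em (ii)] $H=\beta$ holds $\sigma$-almost everywhere, and everywhere on $\Sigma$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Choose $n_k\to\infty$ with $h(n_k)\to\beta$. By Lemma \ref{lip}, the functions $t\mapsto h(n_ke^{-t})$ are Lipschitz with constant $C$. By the Arzel\`a--Ascoli theorem we may assume that they converge pointwise on $[0,\infty)$. The limit $H$ has the same Lipschitz constant, takes its values between $\liminf h(n)$ and $\limsup h(n)$, and satisfies $H(0)=\beta$. Set $H(\infty):=0$.

Fix $t\in[0,\infty)$, and let $n=\lceil n_ke^{-t}\rceil$ with $k\to\infty$. Then $h(n)\to H(t)$ by Lemma \ref{lip}. For $x=1-e^{-u}\in(0,1)$, the law of large numbers gives $X_{n,x}/(n_ke^{-t-u})\to1$ in probability. So $h(X_{n,x})\to H(t+u)$ in probability, again by Lemma \ref{lip}, and
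\begin{equation}\label{lln}
\sum_{j=1}^nq_{nj}(x)\to1,\qquad\sum_{j=1}^nq_{nj}(x)h(j)\to H(t+u).
\end{equation}
This also holds for $x=1$ and $u=\infty$, since $X_{n,1}=1$.

To get (i), insert \eqref{lln} into the formula for $S_n$ in Lemma \ref{integral} and recall \eqref{sdef}. Fatou's lemma gives the inequality, and bounded convergence gives equality if $m<\infty$.

For (ii), note that when $n>i$, equations \eqref{first} and \eqref{rates} yield
\[
\int\sum_{j=1}^nq_{nj}(p)\big(h(j)-h(n)\big)\,\nu(dp)=0.
\]
By \eqref{dom} the integrand is dominated by $Cp$, which is $\nu$-integrable by \eqref{dust}. In the limit,
\[
\int_{(0,\infty]}\big(H(t+u)-H(t)\big)\,\sigma(du)=0.
\]
Suppose that $H(t)=\beta$. By the choice of $\beta$, the integrand then has the same sign $\sigma$-almost everywhere. Hence $H(t+u)=\beta$ for $\sigma$-almost all $u$, and by continuity for every $u\in(0,\infty)$ in the support of $\sigma$. Starting from $t=0$, we obtain (ii) by induction.
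\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
By Proposition \ref{nodust} we may assume \eqref{dust}. By \eqref{log} we have $m<\infty$ and $\Lambda(\{1\})=0$. Let $\beta$ be either $\limsup h(n)$ or $\liminf h(n)$, and take $H$ from Lemma \ref{limit}.

As $\Lambda$ is log-nonlattice, the group $\Sigma-\Sigma$ is not contained in any $d\mathbb Z$, and so it is dense in $\mathbb R$. Given $\eps>0$, choose $v,v'\in\Sigma$ with $0<v'-v<\eps$. For integers $0\le l\le k$, the point $kv+l(v'-v)=(k-l)v+lv'$ belongs to $\Sigma$. By (ii) and the Lipschitz property, $|H(kv+u)-\beta|\le C\eps$ for $0\le u\le k(v'-v)$. Now (i) with $t=kv$ gives
\[
|s-\beta m|\le C\eps m+\int_{k(v'-v)}^\infty\bar\sigma(u)\,du.
\]
Letting $k\to\infty$ and then $\eps\to0$, we find $\beta=s/m$. Thus the upper and lower limits of $h(n)$ agree.
\end{proof}

\begin{Rmk}
The proof gives additional information in both cases. With dust, the limit in Theorem \ref{conv} is
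\[
\lim_{n\to\infty}P(L_n=i)=\frac1m\bigg(\frac{\lambda_{i,i}}i+\sum_{b\ge i}\frac{\rho_b}{b(b-1)}P(L_b=i)\bigg).
\]
Without dust, \eqref{rate} bounds the speed of convergence. For example, the Bolthausen--Sznitman coalescent has $\kappa=1$ and $W_n=1+\frac12+\dots+\frac1n$.
\end{Rmk}

\section{Proof of Theorem \ref{div}}\label{secdiv}

Here \eqref{dust} holds and $m=\infty$. Since $i\ge2$ is arbitrary, it suffices to show that $\beta:=\limsup h(n)$ is zero. Suppose that $\beta>0$, and take $H$ from Lemma \ref{limit}. As $H(\infty)=0$, part (ii) shows that $\sigma(\{\infty\})=0$. Therefore $\Sigma$ contains some $v>0$, and $H(kv)=\beta$ for all integers $k\ge0$. With $\delta:=\min\{v,\beta/(2C)\}$, we get $H\ge\beta/2$ on every interval $[kv,kv+\delta]$. Because $\bar\sigma$ is nonincreasing, part (i) gives
\[
s\ge\frac\beta2\sum_{k\ge0}\int_{kv}^{kv+\delta}\bar\sigma(u)\,du
\ge\frac{\beta\delta}{2v}\sum_{k\ge0}\int_{kv}^{(k+1)v}\bar\sigma(u)\,du=\frac{\beta\delta}{2v}\,m=\infty.
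\]
This contradicts \eqref{sdef}. \qed

\section{Non-convergence for log-lattice coalescents}\label{seclattice}

\begin{proof}[Proof of Theorem \ref{lattice}]
Since $A_d$ is bounded away from $0$, the measure $\nu$ is finite and \eqref{dust} holds. By Theorem \ref{div} we may assume \eqref{log}. Let
\[
\varphi(y):=\cos\Big(\frac{2\pi\log y}d\Big),\qquad D_b:=\sum_{j<b}\rho_{bj}\big(\varphi(b)-\varphi(j)\big).
\]
Adding up the changes of $\varphi$ along the path of $N_n$ and taking expectations, we get
\begin{equation}\label{dynkin}
\varphi(n)-\varphi(1)=\sum_{b\ge2}G_n(b)D_b.
\end{equation}

We claim that the tails of this series are small, uniformly in $n$. For $p\in A_d$ we have $\varphi(b(1-p))=\varphi(b)$, so \eqref{rates} gives
\[
D_b=\int E\big[\varphi(b(1-p))-\varphi(X_{b,p}\wedge b)\big]\,\nu(dp).
\]
Both $\varphi(y)$ and $y\varphi'(y)$ are bounded. Hence there is a constant $K$ such that $|\varphi(x)-\varphi(y)|\le K\min\{1,|x-y|/y\}$ for all $x,y>0$. With $y=b(1-p)$, the binomial variance gives $E|(X_{b,p}\wedge b)-y|\le1+\sqrt y$. Therefore
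\[
|D_b|\le2Kr_b,\qquad\text{where}\quad r_b:=\int\min\big\{1,(b(1-p))^{-1/2}\big\}\,\nu(dp).
\]
The sequence $(r_b)$ is nonincreasing, and comparison with an integral shows that
\[
\sum_{b\ge2}\frac{r_b}b\le\int\!\!\int_{1-p}^\infty\min\{1,y^{-1/2}\}\,\frac{dy}y\,\nu(dp)=\int\big(|\log(1-p)|+2\big)\,\nu(dp)<\infty.
\]
The claim now follows from Lemma \ref{riemann}.

If $L_n$ converged in distribution, then by \eqref{green} each $G_n(b)$ would converge, since $\lambda_{b,b}>0$. By \eqref{dynkin} and the claim, so would $\varphi(n)$. But $\log n$ tends to infinity with increments tending to $0$, so both $1$ and $-1$ are limit points of $\varphi(n)$.
\end{proof}

\end{document}
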